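\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hscale=0.75,vscale=0.8]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\alph*})}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{inttheorem}{Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

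\begin{document}

\title{A short proof of the reconstruction of Lie groupoids from their bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmeding and Wockel showed that the joint evaluation of bisections of a locally convex Lie groupoid over a compact base is a submersion, and that it is onto when the source fibres are connected. The groupoid is then a quotient of the action groupoid of its bisections. We give a short proof under their original hypotheses. A submersion chart and its inverse are written down directly, by adding a cut-off constant to a section. The argument uses no inverse function theorem and no auxiliary families of diffeomorphisms.
\end{abstract}

\tableofcontents

\section*{Introduction}

The bisections of a Lie groupoid over a compact manifold form, under mild assumptions, an infinite-dimensional Lie group \cite{Ryb,SW1}. In \cite{SW2}, Schmeding and Wockel recovered the groupoid from this group and its action on the base. The analytic core of their result is that evaluating a bisection at a variable point is a submersion. The purpose of this note is to prove this by an explicit formula.

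To state the results, let $\cG=(G\toto M)$ be a Lie groupoid with source $\alpha$ and target $\beta$, whose arrow manifold may be infinite-dimensional. Write $\Bis(\cG)$ for its group of bisections and
\[
 \ev\colon \Bis(\cG)\times M\to G,\qquad (\sigma,x)\mapsto\sigma(x)
\]
for the joint evaluation. By a submersion we always mean a map which is locally a projection. The following is \cite[Theorem A]{SW2}.

\begin{inttheorem}\label{thm:A}
Suppose that $M$ is compact and that $G$ is modelled on a metrisable locally convex space and carries a local addition adapted to $\alpha$. Then $\ev$ is a submersion. It is surjective whenever all fibres of $\alpha$ are connected.
\end{inttheorem}

The domain of $\ev$ is the arrow manifold of the action groupoid $\cB(\cG)=\Bis(\cG)\ltimes M$, and $\ev$ is a morphism of groupoids. This leads to the reconstruction theorem \cite[Theorem B]{SW2}.

\begin{inttheorem}\label{thm:B}
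In the setting of Theorem \ref{thm:A}, the kernel $N$ of $\ev$ is a normal Lie subgroupoid of $\cB(\cG)$. If $\ev$ is surjective, then it exhibits $\cG$ as the quotient $\cB(\cG)/N$ in the category of Lie groupoids over $M$. In particular, $\cG$ and its smooth structure are then determined by $\cB(\cG)$ and $N$.
\end{inttheorem}

The idea of the proof is visible for functions with values in a locally convex space $F$. Fix $m\in M$ and let $C^\infty_m(M,F)$ consist of the smooth functions that vanish at $m$. The map
\[
 C^\infty(M,F)\times M\to C^\infty_m(M,F)\times(M\times F),\qquad (f,x)\mapsto\bigl(f-f(m),\,(x,f(x))\bigr)
\]
has the inverse $(h,(x,w))\mapsto(h+w-h(x),\,x)$, and it turns evaluation into a projection. The function is normalised at the \emph{fixed} point $m$, although it is evaluated at the \emph{moving} point $x$. For sections of a submersion we use the same two formulas, with each constant multiplied by a cut-off function on $M$. They remain inverse to each other because the cut-off equals $1$ at both $m$ and $x$ once $x$ is close to $m$.

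The proof in \cite{SW2} first treats evaluation at a fixed point (Proposition 2.4). It then reduces a moving point to a fixed one (Proposition 2.8). For this, a local section of $\Diff(M)\to M$ is chosen, cut off twice in a chart of $\Diff(M)$, lifted to a family of diffeomorphisms of the total space, and used to conjugate sections. None of these steps occurs below, and the statement for a fixed point becomes a corollary.

For finite-dimensional groupoids there is a second proof, by Amiri and Schmeding \cite[Lemma A.5 and Corollary A.6]{AS}, which also allows a non-compact base. They check that the tangent maps of $\ev$ are onto and apply Gl\"ockner's criterion \cite[Theorem A]{Gl}. That criterion rests on an inverse function theorem with parameters and needs a Banach target. It fails for Fr\'echet targets: the map $f\mapsto e^f$ on $C(\R,\R)$ has invertible differentials, but its image has empty interior (cf.\ \cite[I.5.5]{Ham}). So it does not give Theorem \ref{thm:A} in the stated generality.

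Several ingredients are known. Local product structures for evaluation at a fixed point are classical, see \cite{Eel,Sta}, and a cut-off function is used in \cite[Remark 2.3]{SW2} to split off the value of a vector bundle section at a fixed point. What we add is that one such translation already straightens the joint evaluation. In finite dimensions, the surjectivity statement is due to Chen, Liu and Zhong \cite[Theorem 3.1]{CLZ}. We obtain it from the usual open-orbit argument for the homogeneity of connected manifolds \cite[\S4]{Mil}; an equivalent argument with open subgroupoids appears in \cite[Theorem 2.14]{SW2}. The passage from Theorem \ref{thm:A} to Theorem \ref{thm:B} is formal and follows \cite[Theorem 2.21]{SW2} in substance. No result of \cite{SW2} is used in our proofs. Its later theorems on regularity, transitive pairs and prequantisation are not treated here.

\section{Spaces of sections and the Lie group of bisections}

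This section fixes notation and recalls the smooth structure to which Theorem \ref{thm:A} refers. Conventions on manifolds, submersions and local additions are collected in Appendix \ref{app}. Throughout, $M$ is a compact manifold and all manifolds are modelled on metrisable locally convex spaces.

The following is the standard manifold structure on a space of sections, see \cite[Proposition 2.6 and Appendix A]{SW1} and \cite[Theorem 7.6]{Woc}.

\begin{theorem}\label{thm:sections}
Let $s\colon Q\to M$ be a submersion with an adapted local addition $\Sigma$. Then the set $\Gamma(s)$ of smooth sections of $s$ is a submanifold of $C^\infty(M,Q)$ with the following properties.
\begin{enumerate}
\item\label{it:charts} \emph{(Charts.)} For $\sigma\in\Gamma(s)$, give the vector space
\[
 E_\sigma=\{X\in C^\infty(M,TQ)\mid X(x)\in\ker T_{\sigma(x)}s\text{ for all }x\in M\}
\]
the compact-open $C^\infty$-topology. Then $X\mapsto\Sigma\circ X$ maps an open zero-neighbourhood in $E_\sigma$ diffeomorphically onto an open neighbourhood of $\sigma$.
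\item\label{it:exp} \emph{(Exponential law.)} A map $f$ from a manifold $L$ to $\Gamma(s)$ is smooth if and only if the map $L\times M\to Q$, $(l,x)\mapsto f(l)(x)$ is smooth.
\end{enumerate}
\end{theorem}

Taking $f=\id$ in \ref{it:exp} shows that $\ev\colon\Gamma(s)\times M\to Q$, $(\sigma,x)\mapsto\sigma(x)$ is smooth.

\begin{definition}
A \emph{Lie groupoid} $\cG=(G\toto M)$ is a groupoid whose arrows form a manifold, whose source $\alpha$ and target $\beta$ are submersions, and whose multiplication, inversion and unit map $x\mapsto 1_x$ are smooth. The product $gh$ is defined if $\alpha(g)=\beta(h)$. A \emph{morphism over $M$} is a smooth functor which is the identity on objects. A \emph{bisection} is a section $\sigma\in\Gamma(\alpha)$ with $\beta\circ\sigma\in\Diff(M)$. Bisections form a group $\Bis(\cG)$ under
\[
 (\sigma\star\tau)(x)=\sigma\bigl(\beta(\tau(x))\bigr)\,\tau(x).
\]
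\end{definition}

Assume that $G$ has a local addition adapted to $\alpha$. Since $\Diff(M)$ is open in $C^\infty(M,M)$, the set $\Bis(\cG)$ is open in $\Gamma(\alpha)$. With this manifold structure it is a Lie group \cite[Theorem 2.8]{SW1}.

\section{Submersion charts for the joint evaluation}

The groupoid structure is irrelevant for the submersion property. In this section $s\colon Q\to M$ is therefore any submersion with an adapted local addition $\Sigma$. We first identify the fibre of the projection that we are looking for.

\begin{lemma}\label{lem:S}
For $q\in Q$ and $m=s(q)$, the set $S_q=\{\sigma\in\Gamma(s)\mid\sigma(m)=q\}$ is a submanifold of $\Gamma(s)$.
\end{lemma}

\begin{proof}
Use the chart of Theorem \ref{thm:sections} \ref{it:charts} at $\sigma\in S_q$. As $\Sigma$ is injective on its domain in $T_qQ$ and $\Sigma(0_q)=q$, we have $\Sigma\circ X\in S_q$ if and only if $X(m)=0$. This condition defines a closed linear subspace of $E_\sigma$.
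\end{proof}

\begin{proposition}\label{prop:chart}
Let $\sigma_0\in\Gamma(s)$, $m\in M$ and $q=\sigma_0(m)$. There is a diffeomorphism $\Phi$ from an open neighbourhood of $(\sigma_0,m)$ in $\Gamma(s)\times M$ onto an open neighbourhood of $(\sigma_0,q)$ in $S_q\times Q$ such that $\pr_2\circ\Phi=\ev$. Hence $\ev\colon\Gamma(s)\times M\to Q$ is a submersion.
\end{proposition}

\begin{proof}
Since $s$ is a submersion, we may identify an open neighbourhood $P$ of $q$ with an open subset of $M\times F$, for a metrisable locally convex space $F$, so that $s|_P=\pr_1$ and $q=(m,0)$. For $(\sigma,x)$ near $(\sigma_0,m)$ write $\sigma(x)=(x,\bar\sigma(x))$. Then $\bar\sigma(x)\in F$ depends smoothly on $(\sigma,x)$, and $\bar\sigma_0(m)=0$.

\medskip
\textbf{Translating sections.} Choose a smooth function $\rho\colon M\to\R$ with $\rho=1$ near $m$ and $\supp\rho\subseteq\sigma_0^{-1}(P)$. For $p\in Q$ and $v\in F$ put
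\[
 p\oplus v=\begin{cases}
 (x,\,w+\rho(x)v)&\text{if $p=(x,w)\in P$ and $(x,\,w+\rho(x)v)\in P$,}\\
 p&\text{if $s(p)\notin\supp\rho$.}
 \end{cases}
\]
Both conditions are open, and the two formulas agree where both apply. Thus $\oplus$ is a smooth map on an open subset of $Q\times F$ containing $\sigma_0(M)\times\{0\}$. Since $M$ is compact and $\ev$ is continuous, the section
\[
 \sigma\oplus v\colon x\mapsto\sigma(x)\oplus v
\]
is defined on all of $M$ for $(\sigma,v)$ near $(\sigma_0,0)$. It depends smoothly on $(\sigma,v)$ by the exponential law. For $(\sigma,v,x)$ near $(\sigma_0,0,m)$ the definition gives
\begin{equation}\label{eq:rules}
 \sigma\oplus0=\sigma,\qquad(\sigma\oplus v)\oplus(-v)=\sigma,\qquad\overline{\sigma\oplus v}\,(x)=\bar\sigma(x)+v.
\end{equation}

\textbf{The chart and its inverse.} Near $(\sigma_0,m)\in\Gamma(s)\times M$ and near $(\sigma_0,q)\in S_q\times Q$, respectively, define
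\begin{equation}\label{eq:chart}
 \Phi(\sigma,x)=\bigl(\sigma\oplus(-\bar\sigma(m)),\ \sigma(x)\bigr),\qquad
 \Psi\bigl(\tau,(x,w)\bigr)=\bigl(\tau\oplus(w-\bar\tau(x)),\ x\bigr).
\end{equation}
The last rule in \eqref{eq:rules}, applied at $m$, shows that $\Phi$ takes values in the submanifold $S_q\times Q$. Both maps are smooth and they exchange the two base points. So both composites are defined near these points, and we may compute them with \eqref{eq:rules}.

Given $(\sigma,x)$, put $v=\bar\sigma(m)$ and $\tau=\sigma\oplus(-v)$. Then $\bar\sigma(x)-\bar\tau(x)=v$, whence
\[
 \Psi(\Phi(\sigma,x))=(\tau\oplus v,\,x)=(\sigma,x).
\]
Given $(\tau,(x,w))$, put $v=w-\bar\tau(x)$ and $\sigma=\tau\oplus v$. Then $\bar\sigma(x)=w$, and $\bar\sigma(m)=v$ because $\bar\tau(m)=0$. Hence
\[
 \Phi\bigl(\Psi(\tau,(x,w))\bigr)=\bigl(\sigma\oplus(-v),\,\sigma(x)\bigr)=\bigl(\tau,(x,w)\bigr).
\]
These identities hold on open neighbourhoods $A$ of $(\sigma_0,m)$ and $B$ of $(\sigma_0,q)$. Therefore $\Phi$ restricts to a diffeomorphism $A\cap\Phi^{-1}(B)\to B\cap\Psi^{-1}(A)$. Its second component is $\ev$.
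\end{proof}

The same chart settles evaluation at a fixed point. We record this, although it is not needed for Theorems \ref{thm:A} and \ref{thm:B}.

\begin{corollary}
For $m\in M$, the map $\ev_m\colon\Gamma(s)\to s^{-1}(m)$, $\sigma\mapsto\sigma(m)$ is a submersion.
\end{corollary}

\begin{proof}
The map $\Phi$ respects the projections to $M$. Over $m$ it restricts to a diffeomorphism between open subsets of $\Gamma(s)$ and $S_q\times s^{-1}(m)$, whose second component is $\ev_m$.
\end{proof}

\section{Recovering the groupoid from its bisections}

We now return to groupoids and prove the two theorems of the introduction. Let $\cG=(G\toto M)$ satisfy the hypotheses of Theorem \ref{thm:A}. By the definition of $\star$, the formula
\[
 \sigma.g=\sigma(\beta(g))\,g
\]
defines an action of $\Bis(\cG)$ on each source fibre, and $\sigma.1_x=\sigma(x)$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
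As $\Bis(\cG)$ is open in $\Gamma(\alpha)$, Proposition \ref{prop:chart} shows that $\ev\colon\Bis(\cG)\times M\to G$ is a submersion. In particular, its image $I$ is open. The orbit of $g\in\alpha^{-1}(m)$ is
\[
 \{h\in\alpha^{-1}(m)\mid hg^{-1}\in I\},
\]
which is open in $\alpha^{-1}(m)$. If this fibre is connected, it therefore consists of a single orbit. Each of its elements then has the form $\sigma.1_m=\sigma(m)$.
\end{proof}

\begin{remark}
The argument applies equally to the open subgroup $\Bis(\cG)_0$, the identity component. Its orbits are open and connected, so they are the components of the source fibres. Thus $\ev(\Bis(\cG)_0\times M)$ is the identity-component subgroupoid of $\cG$, and this subgroupoid is open, as in \cite[Theorem 2.14]{SW2}.
\end{remark}

It remains to describe $\cG$ as a quotient. We use the following terminology (cf.\ \cite[\S2.2]{Mac}).

\begin{definition}
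\begin{enumerate}
\item The action groupoid $\cB(\cG)$ has arrow manifold $\Bis(\cG)\times M$. The arrow $(\sigma,x)$ goes from $x$ to $\beta(\sigma(x))$, and $(\sigma,\beta(\tau(x)))\,(\tau,x)=(\sigma\star\tau,x)$. This is a Lie groupoid, and $\ev\colon\cB(\cG)\to\cG$ is a morphism over $M$ by the definition of $\star$.
\item A \emph{normal Lie subgroupoid} of a Lie groupoid $\cB$ over $M$ is a conjugation-invariant family of subgroups of the vertex groups, whose union $N$ is a closed submanifold on which the source map is a submersion.
\item A \emph{quotient of $\cB$ by $N$} is a morphism over $M$ with domain $\cB$ that sends $N$ to units, and through which every other such morphism factors uniquely.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The set of units $1(M)=\{g\in G\mid g=1_{\alpha(g)}\}$ is closed. It is a submanifold, being the graph of a smooth map in submersion charts for $\alpha$, and $\alpha$ maps it diffeomorphically onto $M$. The kernel $N=\ev^{-1}(1(M))$ is therefore closed. The chart $\Phi$ of Proposition \ref{prop:chart} identifies $N$ locally with $S_q\times1(M)\subseteq S_q\times G$, and its source map with $\alpha\circ\pr_2$. So $N$ is a submanifold on which the source map is a submersion. Like the kernel of any functor which is the identity on objects, it is a conjugation-invariant family of subgroups of the vertex groups.

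Now let $\ev$ be surjective, and let $f\colon\cB(\cG)\to\cH$ be a morphism over $M$ that sends $N$ to units. If $\ev(a)=\ev(b)$, then $ab^{-1}$ is defined and lies in $N$, so $f(a)=f(b)$. Hence $f=\varphi\circ\ev$ for a unique map $\varphi$ on $G$. Locally, $\varphi$ is the composite of a smooth section of $\ev$ with $f$, so it is smooth. It is a functor over $M$, because $\ev$ is the identity on objects and so preimages of composable arrows are composable. This is the universal property of the quotient, which determines $\cG$ up to isomorphism.
\end{proof}

\begin{remark}
In \cite[Theorem 2.21]{SW2} the quotient is expressed through the relation
\[
 R=\{(\sigma,\tau,x)\in\Bis(\cG)\times\Bis(\cG)\times M\mid\sigma(x)=\tau(x)\}.
\]
This version follows too. The diffeomorphism $(\sigma,\tau,x)\mapsto(\tau,(\tau^{-1}\star\sigma,x))$ carries $R$ onto $\Bis(\cG)\times N$. So $R$ is a closed submanifold whose projection to $M$ is a submersion, and componentwise operations make it a Lie groupoid over $M$. It is the pull-back of $\ev$ along itself, hence an internal equivalence relation. A morphism equalises the two projections $R\toto\cB(\cG)$ exactly when it is constant on the fibres of $\ev$. If $\ev$ is surjective, the preceding proof thus shows that $\ev$ is their coequaliser.
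\end{remark}

\appendix

\section{Locally convex manifolds, submersions and local additions}\label{app}

We list the conventions used above; see \cite{GN,Gl} for background.

\begin{definition}
A map between open subsets of locally convex spaces is \emph{smooth} if it is continuous and all its iterated directional derivatives exist and are jointly continuous. Manifolds are Hausdorff and have no boundary. The modelling space may vary between components. A subset is a \emph{submanifold} if around each of its points some chart identifies it with an open part of a closed linear subspace. A map with values in a submanifold is smooth if and only if it is smooth as a map into the ambient manifold.
\end{definition}

\begin{definition}
A smooth map $f\colon X\to Y$ is a \emph{submersion} if each point of $X$ has an open neighbourhood which is diffeomorphic to an open subset of $S\times Y$, for some manifold $S$, in such a way that $f$ becomes the projection to $Y$ (cf.\ \cite[\S1]{Gl}). After passing to a chart, $S$ may be taken to be a locally convex space. It follows at once that a submersion is open and has a smooth local section through every point of its domain.
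\end{definition}

\begin{definition}
Let $\pi\colon TQ\to Q$ be the tangent bundle. A \emph{local addition} on $Q$ is a smooth map $\Sigma\colon U\to Q$ on an open neighbourhood $U$ of the zero section, such that $\Sigma(0_q)=q$ for all $q$ and $(\pi,\Sigma)$ maps $U$ diffeomorphically onto an open subset of $Q\times Q$. It is \emph{adapted} to a submersion $s\colon Q\to M$ if $s(\Sigma(v))=s(\pi(v))$ for all $v\in U\cap\ker Ts$.
\end{definition}

\end{document}
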